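# A SHORT PROOF OF STRONG CONSISTENCY OF THE SIMULATED MOMENTS ESTIMATOR FOR MONOTONE DYNAMIC PROCESSES

Claude

*Autonomous unpublished manuscript*

This paper gives an elementary proof of Santos's theorem on the strong consistency of the simulated moments estimator for monotone Markov processes, under the original assumptions. The central step is a law of large numbers that is uniform in the parameter and the initial state. We obtain it by enclosing the simulated state between two functions of the last $m$ shocks. One monotone limit shows that the enclosure is tight, and the strong law for independent variables completes the argument.

*Key words and phrases.* Markov process, simulated moments, monotonicity, backward iteration, uniform law of large numbers, strong consistency.

## 1. Introduction

A dynamic model with an intractable likelihood can often be estimated by matching its simulated moments to those of the data [3, 6]. We consider models of the form

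$$s_n=\varphi(s_{n-1},\varepsilon_n,\theta),\qquad n=1,2,\ldots, \tag{1.1}$$

with state $s_n$, i.i.d. shocks $\varepsilon_n$ and parameter $\theta$. A single sequence of shocks drives the simulations at all parameter values. Consistency therefore calls for a law of large numbers that holds simultaneously for a continuum of Markov chains.

Santos [11] proved such a law, and deduced strong consistency, when $\varphi$ is increasing in the state and possibly discontinuous. His proof compares (1.1) with two perturbed chains, which may have many invariant probabilities. It then invokes two results of Santos and Peralta-Alva [12]: a continuity theorem for invariant probabilities under perturbations of the law of motion, and a generalized law of large numbers for Feller chains that are not uniquely ergodic.

We show that both results can be avoided. To bound $s_n$ from above, go back $m$ periods, put the system at its largest state, and run it forward with a perturbation of size $1/m$. The bound depends on only $m$ shocks, so the classical strong law applies to it. It decreases as $m$ grows, and the law of its limit is invariant for the unperturbed system. The smallest state gives a matching lower bound. Beyond elementary measure theory, we use only the strong law for bounded i.i.d. variables and, for the data, Birkhoff's ergodic theorem.

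The ingredients have a long history. The perturbed maps and the finite covering of the parameter space are taken from [11]; see [9, 10] for earlier versions of that theory. Starting a monotone system from an extreme state in the remote past is the device of Loynes [7], and using both extreme states is the basis of the algorithm of Propp and Wilson [8]. Deriving a uniform law from finitely many upper and lower bounds is the bracketing method of Blum [1] and DeHardt [2], and the final minimization argument goes back to Wald [13]. Laws of large numbers for a single monotone system appear in [4, 5]. Our contribution is to let one monotone limit remove both the initial condition and the perturbation, which reduces the theorem of [11] to the independent case. We know of no earlier proof of that theorem along these lines.

## 2. Assumptions

The setting is that of [11]. The state space is a box $S=\{s\in\mathbb R^k:a\le s\le b\}$ with the coordinatewise order, and "increasing" is meant in the weak sense. The shocks are i.i.d. with law $Q$ on a measurable space $(E,\mathcal E)$. The parameter set $\Theta\subset\mathbb R^l$ is compact.

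Let $e=(1,\ldots,1)$. For real $t$, let $T_t(s)$ be the projection of $s+te$ on $S$, obtained by truncating each coordinate. Then $T_t(s)$ is increasing in $s$ and in $t$, and it differs from $s$ by at most $|t|$ in each coordinate. Given $\varphi:S\times E\times\Theta\to S$, put

$$\varphi^t(s,\varepsilon,\theta)=T_t\big(\varphi(T_t(s),\varepsilon,\theta)\big).$$

For $\kappa>0$, the maps $\varphi^\kappa$ and $\varphi^{-\kappa}$ are the majorizing and minorizing functions of [11]. We assume the following.

**(A.1)** *Measurability.* The map $\varphi$ is jointly measurable.

**(A.2)** *Monotonicity.* The map $s\mapsto\varphi(s,\varepsilon,\theta)$ is increasing for all $(\varepsilon,\theta)$.

**(A.3)** *Feller property.* If $g:S\to\mathbb R$ is continuous, then for each $\theta$ so is
$$P_\theta g(s)=\int g(\varphi(s,\varepsilon,\theta))\,Q(d\varepsilon).$$

**(A.4)** *Continuity in the parameters.* Given $\theta$ and $\kappa>0$, there is an open neighborhood $V_\kappa(\theta)$ of $\theta$ in $\Theta$ such that
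$$\varphi^{-\kappa}(s,\varepsilon,\theta)\le\varphi(s,\varepsilon,\theta')\le\varphi^{\kappa}(s,\varepsilon,\theta)\qquad\text{for all } s,\ \varepsilon \text{ and all }\theta'\in V_\kappa(\theta).$$

**(A.5)** *Uniqueness of the invariant probability.* For each $\theta$, exactly one probability $\mu_\theta$ on $S$ satisfies $\int P_\theta g\,d\mu_\theta=\int g\,d\mu_\theta$ for all continuous $g$.

By (A.2), $\varphi^t(s,\varepsilon,\theta)$ is increasing in both $s$ and $t$.

## 3. The simulated moments estimator (SME)

3.1. *Simulations and data.* Let $\gamma$ be the law of the shock sequence $\omega=\{\varepsilon_n\}_{n\ge1}$, and let $s_n(s_0,\omega,\theta)$ be the solution of (1.1) started at $s_0$. The data $\tilde{\mathbf s}=\{\tilde s_n\}_{n\ge1}$ take values in $S$ and have law $\tilde\gamma$. Put $\lambda=\gamma\times\tilde\gamma$.

3.2. *The SME.* The estimator is specified by three objects.

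(1) A continuous increasing function $f:S\to\mathbb R^p$. We write
$$E_\theta(f)=\int f\,d\mu_\theta,\qquad A_N(s_0,\omega,\theta)=\frac1N\sum_{n=1}^Nf(s_n(s_0,\omega,\theta)),\qquad \bar f_N=\frac1N\sum_{n=1}^Nf(\tilde s_n),$$
and $\bar f$ for the mean of $f$ under the stationary distribution of the data.

(2) A continuous function $G:\mathbb R^p\times\mathbb R^p\to\mathbb R$ such that
$$H(\theta)=G(E_\theta(f),\bar f)$$
has a unique minimizer $\theta^0$ in $\Theta$.

(3) Functions $G_N$ and simulation lengths $\tau_N$, both allowed to depend on $(\omega,\tilde{\mathbf s})$. We assume that, $\lambda$-almost surely, $G_N\to G$ uniformly and $\tau_N\to\infty$. The sample criterion is
$$H_N(s_0,\theta)=G_N\big(A_{\tau_N}(s_0,\omega,\theta),\bar f_N\big).$$

DEFINITION. An SME is a sequence $\hat\theta_N=\hat\theta_N(s_0,\omega,\tilde{\mathbf s})$ in $\Theta$ such that

$$H_N(s_0,\hat\theta_N)\le\inf_{\theta\in\Theta}H_N(s_0,\theta)+\eta_N,\qquad\text{where }\eta_N\to0. \tag{3.1}$$

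The definition in [11] is the case $\eta_N=0$. We allow a tolerance because $H_N$ may be discontinuous in $\theta$.

## 4. Main results

We begin with the two bounds described in the Introduction. Extend the shocks to an i.i.d. sequence indexed by all the integers, and let $\mathbb E$ denote expectation over the shocks. Fix $\theta$ and write $\Phi_n^t=\varphi^t(\cdot,\varepsilon_n,\theta)$. For $m\ge1$ define

$$U_n^m=\Phi_n^{1/m}\circ\cdots\circ\Phi_{n-m+1}^{1/m}(b),\qquad L_n^m=\Phi_n^{-1/m}\circ\cdots\circ\Phi_{n-m+1}^{-1/m}(a). \tag{4.1}$$

Each of these is a measurable function of $(\varepsilon_{n-m+1},\ldots,\varepsilon_n)$, and the function does not depend on $n$.

LEMMA 4.1 (Convergence of the bounds). *Under* (A.1)–(A.3) *and* (A.5), *both $U_n^m$ and $L_n^m$ converge as $m\to\infty$, and each limit has law $\mu_\theta$.*

The same pair of bounds serves for all initial states and all parameters near $\theta$. This leads to the uniform law of [11, Proposition 4.3].

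PROPOSITION 4.2 (Uniform law of large numbers). *Under* (A.1)–(A.5), *the map $\theta\mapsto E_\theta(f)$ is continuous and, for $\gamma$-almost all $\omega$,*

$$\lim_{N\to\infty}\ \sup_{s_0\in S,\ \theta\in\Theta}\big|A_N(s_0,\omega,\theta)-E_\theta(f)\big|=0. \tag{4.2}$$

The main theorem of [11], numbered 4.4 there, follows.

THEOREM 4.3 (Strong consistency). *Let* (A.1)–(A.5) *hold, and let the data be stationary and ergodic. Then, for $\lambda$-almost all $(\omega,\tilde{\mathbf s})$ and every $s_0\in S$, every sequence $\hat\theta_N$ satisfying* (3.1) *converges to $\theta^0$.*

The three proofs are in Section 7. They do not depend on Sections 5 and 6.

## 5. Remarks

(i) *Comparison with the original proof.* In [11] the perturbed chains run forever, so one must control their sets of invariant probabilities and their long-run averages. Here they run for $m$ steps, and neither question arises. Weak compactness of probability measures is not used either, because the invariant probability appears as the law of a monotone limit.

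(ii) *Nonmonotone moments.* Both main results hold for every continuous $f$. If $f$ is real and Lipschitz, then for large $C$ it is the difference of the increasing functions $f(s)+C\sum_i s_i$ and $C\sum_i s_i$. Proposition 4.2 thus holds for Lipschitz $f$, and then for continuous $f$ by uniform approximation. The proof of Theorem 4.3 does not use monotonicity of $f$.

(iii) *Numerical approximations.* Theorem 4.5 of [11] is a separate, deterministic statement about approximating $\varphi$. It plays no part in the consistency theorem and is not treated here.

## 6. An application

The argument adapts to other choices of perturbed maps. Take $S=[0,1]$, a compact interval $\Theta$, standard normal shocks, and the threshold model

$$\varphi(s,\varepsilon,\theta)=h(s+\varepsilon+\theta),$$

where $h:\mathbb R\to[0,1]$ is increasing, vanishes on $(-\infty,0]$ and has a jump. This is a bounded variant of an example in [11, Section 5].

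Conditions (A.1) and (A.2) are clear. For continuous $g$, the function $z\mapsto\int g(h(z+\varepsilon+\theta))\,Q(d\varepsilon)$ is a Gaussian convolution of a bounded function. It is therefore continuous on all of $\mathbb R$, which gives (A.3). A shock below $-1-\theta$ sends every state to $0$, so there is at most one invariant probability, and the proof of Lemma 4.1 constructs one.

Condition (A.4), however, fails at the boundary. At $s=1$ it requires $h(1+\varepsilon+\theta')\le h(1+\varepsilon+\theta)+\kappa$ for all $\varepsilon$. This is false when $\theta'>\theta$ and $\kappa$ is smaller than the jump.

Use instead $\varphi^t(s,\varepsilon,\theta)=h(s+\varepsilon+\theta+t)$. This family is increasing in $s$ and $t$, and it satisfies the inequalities of (A.4) whenever $|\theta'-\theta|<\kappa$. The proofs below then apply with $Z_m=U_0^m+1/m$ in Lemma 4.1, and $Z_m=L_0^m-1/m$ for the lower bound. So Proposition 4.2 and Theorem 4.3 hold for this model too.

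## 7. Proofs

PROOF OF LEMMA 4.1. We claim that

$$U_n^{m+1}\ \le\ \Phi_n^{1/m}(U_{n-1}^m)\ \le\ U_n^m. \tag{7.1}$$

The middle term is $\Phi_n^{1/m}\circ\cdots\circ\Phi_{n-m}^{1/m}(b)$. Lowering the superscripts to $1/(m+1)$ gives the left term. Replacing $\Phi_{n-m}^{1/m}(b)$ by the larger point $b$ gives the right term. Since $\varphi^t$ is increasing in $s$ and $t$, (7.1) follows.

Hence $U_n^m$ decreases to a limit $U_n\in S$, whose law $\nu$ does not depend on $n$. The middle term of (7.1) also tends to $U_n$.

Put $Z_m=T_{1/m}(U_0^m)$, so that $\Phi_1^{1/m}(U_0^m)=T_{1/m}(\varphi(Z_m,\varepsilon_1,\theta))$. Because $T_{1/m}$ moves each coordinate by at most $1/m$,

$$Z_m\to U_0\qquad\text{and}\qquad\varphi(Z_m,\varepsilon_1,\theta)\to U_1 .$$

Let $g$ be continuous. As $Z_m$ is independent of $\varepsilon_1$,

$$\mathbb E\,g(\varphi(Z_m,\varepsilon_1,\theta))=\mathbb E\,P_\theta g(Z_m).$$

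Both $g$ and $P_\theta g$ are continuous, the latter by (A.3). Bounded convergence therefore gives $\int g\,d\nu=\int P_\theta g\,d\nu$, and $\nu=\mu_\theta$ by (A.5).

For $L_n^m$, replace $b$ by $a$, change the sign of the perturbations and reverse the inequalities. □

PROOF OF PROPOSITION 4.2. Working coordinate by coordinate, we may take $f$ real. Fix $\delta>0$ and $\theta\in\Theta$. By Lemma 4.1 and bounded convergence, there is an $m$ for which

$$u=\mathbb E f(U_0^m)\quad\text{and}\quad\ell=\mathbb E f(L_0^m)\qquad\text{satisfy}\qquad u-\ell<\delta .$$

Let $V=V_{1/m}(\theta)$. For all $\theta'\in V$, $s_0\in S$ and $n\ge m$,

$$f(L_n^m)\le f(s_n(s_0,\omega,\theta'))\le f(U_n^m). \tag{7.2}$$

Indeed, the state at time $n-m$ lies between $a$ and $b$. The order persists through each of the next $m$ steps, because $x\le s\le y$ implies, by (A.2) and (A.4),
$$\Phi_j^{-1/m}(x)\le\varphi(s,\varepsilon_j,\theta')\le\Phi_j^{1/m}(y).$$
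Applying the increasing function $f$ gives (7.2).

First integrate (7.2) over $(s_0,\omega)$ with respect to $\mu_{\theta'}\times\gamma$. By invariance of $\mu_{\theta'}$,

$$\ell\le E_{\theta'}(f)\le u\qquad\text{for all }\theta'\in V. \tag{7.3}$$

Since $\theta\in V$ and $\delta$ is arbitrary, this proves continuity at $\theta$.

Next average (7.2) over time. When $n\ge m$ runs through one residue class modulo $m$, the variables $f(U_n^m)$ depend on disjoint blocks of $\omega$, so they are bounded and i.i.d. The same holds for $f(L_n^m)$. The strong law, applied to each of the $m$ classes, gives $\gamma$-almost surely

$$\frac1N\sum_{n=m}^Nf(U_n^m)\to u,\qquad\frac1N\sum_{n=m}^Nf(L_n^m)\to\ell .$$

These averages involve neither $s_0$ nor $\theta'$, and the terms with $n<m$ contribute at most $m\max|f|/N$ to $A_N$. So (7.2) and (7.3) yield, $\gamma$-almost surely,

$$\limsup_{N\to\infty}\ \sup_{s_0\in S,\ \theta'\in V}\big|A_N(s_0,\omega,\theta')-E_{\theta'}(f)\big|\le u-\ell<\delta .$$

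Finitely many such neighborhoods $V$ cover the compact set $\Theta$. The upper limit is thus almost surely less than $\delta$ with $\Theta$ in place of $V$. Taking $\delta=1,\tfrac12,\tfrac13,\ldots$ proves (4.2). □

PROOF OF THEOREM 4.3. By Birkhoff's theorem, $\bar f_N\to\bar f$ almost surely. Fix $(\omega,\tilde{\mathbf s})$ in the set of full measure on which this limit and (4.2) hold, $\tau_N\to\infty$, and $G_N\to G$ uniformly. All averages and means of $f$ lie in a compact box $K\supset f(S)$, and $G$ is uniformly continuous on $K\times K$. Hence

$$\Delta_N=\sup_{s_0\in S,\ \theta\in\Theta}|H_N(s_0,\theta)-H(\theta)|\to0 .$$

For any $s_0$, (3.1) gives

$$H(\hat\theta_N)\le H_N(s_0,\hat\theta_N)+\Delta_N\le H_N(s_0,\theta^0)+\eta_N+\Delta_N\le H(\theta^0)+\eta_N+2\Delta_N .$$

By Proposition 4.2, $H$ is continuous. Every limit point of $\hat\theta_N$ therefore minimizes $H$, and so equals $\theta^0$. As $\Theta$ is compact, $\hat\theta_N\to\theta^0$. □
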